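\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Grauert--Riemenschneider vanishing for foliations]{Grauert--Riemenschneider vanishing for foliations of corank at most two}
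\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon and Langer asked whether the canonical sheaf of a foliation has vanishing higher direct images under birational morphisms between canonical foliations. On potentially klt varieties of any dimension, we prove this for projective morphisms in corank one, and in corank two when there is no totally dicritical divisor. We assume neither algebraic integrability nor a resolution of the foliation. In every corank, we show that the vanishing follows from the existence of a terminating foliated minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

\medskip

\noindent\textbf{Vanishing for canonical sheaves of varieties.} Let $f\colon Y\to X$ be a projective birational morphism between varieties with canonical singularities. Then $f_*\omega_Y=\omega_X$, and the Grauert--Riemenschneider theorem gives $R^if_*\omega_Y=0$ for $i>0$. The cohomology of the canonical sheaf can therefore be computed on any model with canonical singularities. This is what allows one to compare Riemann--Roch formulas on a resolution, on a minimal model and on the canonical model.

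\medskip

\noindent\textbf{Vanishing for canonical sheaves of foliations.} In their work on boundedness of foliated surfaces, Hacon and Langer \cite{HL21} proved that $R^1f_*\Oo_Y(K_\Gg)=0$ for every proper birational morphism $f\colon(Y,\Gg)\to(X,\Ff)$ of foliated surfaces with canonical singularities. At the end of their introduction they ask whether $R^if_*\Oo_Y(K_\Gg)=0$ for all $i>0$ in higher dimensions. Some restriction on the ambient varieties is necessary (Example \ref{ex: product}). We impose the usual one, that they are \emph{potentially klt}, i.e. underlie klt pairs.

The natural tool for this question is the foliated minimal model program (MMP). It is available for large classes of foliations on threefolds \cite{CS20,CS21}, for algebraically integrable foliations \cite{LMX24,CHL+24}, and for smooth foliations of corank one \cite{CS26}. These results do not reach singular transcendental foliations of corank two in dimension at least four. Our main theorem treats such foliations.

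\begin{thm}\label{thm: main}
Let $f\colon Y\to X$ be a projective birational morphism between potentially klt varieties. Let $\Ff$ be a foliation on $X$ such that $\Ff$ and $\Gg:=f^{-1}\Ff$ are canonical. Assume that either
\begin{enumerate}
\item[(a)] $\Ff$ has corank one, or
\item[(b)] $\Ff$ has corank two and no divisor is totally dicritical over $X$.
\end{enumerate}
Then $R^if_*\Oo_Y(K_\Gg)=0$ for all $i>0$. In particular, $H^i(Y,\Oo_Y(K_\Gg))\cong H^i(X,\Oo_X(K_\Ff))$ for all $i$.
\end{thm}

A divisor $E$ is totally dicritical over $X$ if a general fiber of $E\to X$ is generically transverse to the foliation (Definition \ref{defn: dicritical}). In that case a whole open set of leaves passes through a single point of $X$. Thus (b) is a weak form of the customary non-dicriticality assumption.

Theorem \ref{thm: main} combines two results. The first holds in every corank.

\begin{thm}\label{thm: mmp implies vanishing}
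Let $f\colon Y\to X$ be a projective birational morphism with $Y$ $\Qq$-factorial klt and $X$ potentially klt. Let $\Ff$ and $\Gg=f^{-1}\Ff$ be canonical foliations. If some $K_\Gg$-MMP over $X$ exists and terminates, then $R^if_*\Oo_Y(K_\Gg)=0$ for all $i>0$.
\end{thm}

The second provides the required MMP.

\begin{thm}\label{thm: mmp}
Let $f\colon Y\to X$ be a projective birational morphism with $Y$ $\Qq$-factorial klt and $X$ normal and affine. Let $\Ff$ be a canonical foliation on $X$ satisfying (a) or (b), such that $\Gg=f^{-1}\Ff$ is lc. Then there is a terminating $K_\Gg$-MMP over $X$.
\end{thm}

\begin{rem}
We do not answer the question of Hacon and Langer in full. In corank at least three, and in the totally dicritical case in corank two, we only obtain the reduction in Theorem \ref{thm: mmp implies vanishing}. Remark \ref{rem: limit} identifies the one estimate that fails there.
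\end{rem}

\noindent\textit{Sketch of the proofs.} Write $K_\Gg=K_Y-L_Y$, where $L_Y$ is the divisor of a rational form defining $\Gg$. For a birational contraction of Fano type, we apply the extension theorem of \cite{GKKP11} on a minimal model of $-L_Y$. It shows that $-L_Y$ is equivalent to a klt boundary, so Kawamata--Viehweg vanishing applies to $K_\Gg$. A slope inequality derived from \cite{GT22} shows that every step of a $K_\Gg$-MMP is of Fano type. This gives Theorem \ref{thm: mmp implies vanishing}.

For Theorem \ref{thm: mmp}, we show that $\Theta=H+uK_\Gg$, with $H$ ample, behaves like a multiple of a klt log canonical divisor. The difficulty is that the section ring of $\Theta$ is not known to be finitely generated. We take the moving part $M$ of a divisor close to $\Theta$ in a large degree $k$, on a log resolution $(W,S)$. We then study the \emph{ordinary} minimal models of, essentially, $M+s(K_W+S)$. Let $V(s)$ be a weighted sum of the volumes of the components of $S$ that survive on these models. There are two estimates.
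\begin{itemize}
\item An orthogonality estimate gives $V(s)=O(1/k)$ when $s$ is of order $1/k$.
\item The slope inequality and the log canonicity of $\Gg$ give $V'(s)\le(t/s+C)V(s)$ for some $t<1$.
\end{itemize}
Hence $V(s)=O(k^{t-1})$ for fixed $s$. Letting $k\to\infty$ produces the klt boundary, and \cite{BCHM10} then gives contractions, flips and termination.

The divisors $K_Y-tL_Y=(1-t)K_Y+tK_\Gg$ that appear are the adjoint divisors of \cite{PS19,SS23,CHL+24}. For algebraically integrable foliations, the comparison of such divisors with klt pairs is due to \cite{CHL+24,CHL+25}. The first estimate is a local version of \cite[Theorem 4.1]{BDPP13}. The idea of differentiating intersection numbers along an MMP with scaling comes from \cite{LX14}.

\section{Preliminaries}

Our terminology for pairs is that of \cite{KM98,BCHM10}. We write $A_Y(E)$ and $A_{Y,B}(E)$ for log discrepancies, and $\ord_ED$ for the coefficient of $E$ in the pullback of an $\Rr$-Cartier divisor $D$.

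For a projective birational morphism $Y\to Z$, every divisor is big over $Z$. So $Y$ is of Fano type over $Z$ if and only if $K_Y+\Delta\equiv_Z0$ for some klt pair $(Y,\Delta)$. If moreover $Y$ is $\Qq$-factorial, then every divisor on $Y$ has an MMP over $Z$ that ends with a $\Qq$-factorial klt model on which it is semi-ample over $Z$ \cite[Corollary 1.3.2]{BCHM10}.

\subsection{Foliations}

\begin{defn}[Singularities]
A \emph{foliation} $\Gg$ on a normal variety $Y$ is a saturated subsheaf of $T_Y$ stable under the Lie bracket. Its \emph{corank} $q$ is the rank of $T_Y/\Gg$, and $K_\Gg:=-c_1(\Gg)$. For a prime divisor $E$ over $Y$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. If $K_\Gg$ is $\Qq$-Cartier, let $a(E,\Gg)$ be the coefficient of $E$ in $K_{\pi^{-1}\Gg}-\pi^*K_\Gg$ on a model $\pi\colon W\to Y$ containing $E$. We call $\Gg$ \emph{canonical} if $a(E,\Gg)\geq0$ for all $E$, and \emph{lc} if $a(E,\Gg)\geq-\epsilon(E)$ for all $E$.
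\end{defn}

\begin{defn}[MMP]
A \emph{step of a $K_\Gg$-MMP over $X$} is a diagram $Y\to Z\leftarrow Y'$ of projective birational morphisms over $X$, with $Y$ and $Y'$ $\Qq$-factorial, $\rho(Y/Z)=1$ and $-K_\Gg$ ample over $Z$, that is either a divisorial contraction (so $Y'=Z$) or a $K_\Gg$-flip. We do not require $Y'$ to be klt. The MMP \emph{terminates} if the canonical divisor of the foliation is nef over $X$ after finitely many steps.
\end{defn}

Fix a rational $q$-form $\omega$ defining the foliation. On a normal birational model $Y$, let $L_Y$ be the divisor of zeros and poles of $\omega$, so that $K_\Gg=K_Y-L_Y$. For a prime divisor $E$, let $\nu_E(\omega)$ be the order of $\omega$ as a section of $\Omega^q(\log E)$ at the generic point of $E$. If $\omega$ is rescaled so that $\nu_E(\omega)=0$, then $E$ is invariant exactly when $\omega$ has non-zero residue along $E$. Hence, on any model $W$ containing $E$,
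\begin{equation}\label{eq: nu}
\nu_E(\omega)=\operatorname{coeff}_EL_W+1-\epsilon(E).
\end{equation}
For a reduced divisor $S=\sum S_i$ on $W$, and for $Y$ $\Qq$-factorial, we put
$$L_{W,S}:=L_W+\sum(1-\epsilon(S_i))S_i,\qquad N_Y(E):=\nu_E(\omega)-\ord_EL_Y.$$

\begin{lem}\label{lem: N}
Let $Y$ be $\Qq$-factorial and let $E$ be a prime divisor over $Y$.
\begin{enumerate}
\item $A_Y(E)-N_Y(E)=a(E,\Gg)+\epsilon(E)$.
\item If $Y$ is klt, then $N_Y(E)\geq0$, and $N_Y(E)>0$ when $E$ is invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{eq: nu}. For (2), work locally and let $\gamma\colon\tilde Y\to Y$ be the index one cover of $L_Y$, with $\gamma^*L_Y=\dv(h)$. Then $\tilde Y$ is klt and $\omega_0:=\gamma^*\omega/h$ is regular on its smooth locus. By \cite[Theorem 1.4]{GKKP11}, such a form is regular on every resolution of $\tilde Y$. Let $\tilde E$ lie over $E$ with ramification index $e$. The sheaf $\Omega^q(\log E)$ pulls back to $\Omega^q(\log\tilde E)$ at the generic point, so $eN_Y(E)=\nu_{\tilde E}(\omega_0)$ and $\epsilon(\tilde E)=\epsilon(E)$. Now \eqref{eq: nu} gives $eN_Y(E)\geq1-\epsilon(E)$.
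\end{proof}

\begin{defn}[Totally dicritical divisors]\label{defn: dicritical}
Let $E$ be a prime divisor on a resolution of $X$. Rescale $\omega$ so that it is regular and non-vanishing at the generic point of $E$. We call $E$ \emph{totally dicritical over $X$} if $\omega$ pulls back to a non-zero $q$-form on a general fiber of $E\to X$.
\end{defn}

\subsection{A slope inequality}

Let $(T,\Delta)$ be a projective lc $\Qq$-pair of dimension $m\geq1$, and let $\theta\ne0$ be a rational $p$-form on $T$. Near a general point of a prime divisor $Q=\{z=0\}$, choose coordinates and write $\theta=dz\wedge\theta_1+\theta_2$, where $\theta_1,\theta_2$ do not involve $dz$. Put
$$\dv_\Delta(\theta):=\sum_Q\min\{\ord_Q\theta_1+\operatorname{coeff}_Q\Delta,\ \ord_Q\theta_2\}\,Q.$$
If $K_T+\Delta$ is ample, then the orbifold cotangent sheaf of $(T,\Delta)$ is slope semistable with respect to $K_T+\Delta$ \cite[Theorem A]{GT22}. So is its $p$-th reflexive exterior power. Applied to the saturated line spanned by $\theta$, this says
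\begin{equation}\label{eq: GT}
\dv_\Delta(\theta)\cdot(K_T+\Delta)^{m-1}\le\frac pm(K_T+\Delta)^m.
\end{equation}

\begin{lem}\label{lem: slope}
Let $g\colon W\to X$ be projective and birational, with $W$ $\Qq$-factorial klt. Let $(W,S+\Gamma)$ be an lc $\Qq$-pair, with $S$ reduced and $\Gamma\geq0$, such that $P:=K_W+S+\Gamma$ is nef over $X$. Let $E$ be a component of $S$ with normalization $E^\nu$. Let $T$ be a component of a general fiber of $E^\nu\to g(E)$, and assume $m:=\dim T\geq1$. Then
$$L_{W,S}\cdot P^{m-1}\cdot T\le\frac pm\,P^m\cdot T$$
for some integer $0\le p\le\min\{q,m\}$, and $p<q$ unless $E$ is totally dicritical over $X$.
\end{lem}

\begin{proof}
Rescale $\omega$ so that $\nu_E(\omega)=0$. Let $\alpha$ be the residue of $\omega$ along $E$ if this is non-zero, and the pullback of $\omega$ to $E$ otherwise. Then $\alpha\neq0$ has degree $q-1$ or $q$. Let $h_1,\dots,h_j$ be regular functions giving local coordinates at a general point of $g(E)$. Choose a maximal subset $J\subset\{1,\dots,j\}$ with $\alpha\wedge dh_J\neq0$. Then
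$$\alpha\wedge dh_J=\theta\wedge dh_1\wedge\dots\wedge dh_j$$
for a unique non-zero relative form $\theta$ on $E^\nu/g(E)$. Its degree $p$ is at most $\min\{q,m\}$. If $p=q$, then $E$ is totally dicritical over $X$.

The form $\theta$ does not depend on $\Gamma$. By adding a small general ample divisor to $\Gamma$ and passing to the limit, we may assume that $P$ is ample over $X$. By adjunction, $P|_T=K_T+\Delta$ with $(T,\Delta)$ lc. By \eqref{eq: GT}, it suffices to prove $\dv_\Delta(\theta|_T)\geq L_{W,S}|_T$.

As $T$ is general, we may check this at a general point of a prime divisor $Q\subset E^\nu$ dominating $g(E)$. A klt variety has quotient singularities in codimension two. So, analytically near the image of this point, there is a quasi-\'etale cover $\tilde W\to W$ with $\tilde W$ smooth. The preimage $\tilde S$ of $S$ is reduced and lc, so it is smooth or has two transverse branches there. Let $\tilde E$ be a branch covering our germ of $E^\nu$, with ramification index $e$ along $\tilde Q$. Put $b=0$ in the smooth case and $b=1$ otherwise.

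The coefficient of $Q$ in the different of $S-E$ is $c:=1-(1-b)/e$, so its coefficient in $\Delta$ is at least $c$. If $z=w^e$ defines $Q$, then $z^{-c}dz$ pulls back to $e\,w^{-b}dw$. Let $h$ be a local equation of the pullback of $L_{W,S}$. Then $\omega/h$ is a section of $\Omega^q_{\tilde W}(\log\tilde S)$. Hence $\alpha/h$, and therefore also the relative form $\theta/h$, is regular along $\tilde Q$ if $b=0$ and logarithmic if $b=1$. This is the required inequality at $Q$.
\end{proof}

\subsection{Asymptotic orders of vanishing}

In this subsection $f\colon Y\to X$ is projective and birational, $X$ is normal and affine, and $Y$ is $\Qq$-factorial klt. Every divisor on $Y$ is then linearly equivalent to an effective one, and base loci lie in $\Exc(f)$. For an $\Rr$-divisor $D$ and a prime divisor $E$ over $Y$, put
$$\sigma_E(D):=\inf\{\ord_ED'\mid0\le D'\sim_\Rr D\},$$
as in \cite{Nak04}. Let $W\to Y$ be a resolution, let $\sum S_i$ be an snc divisor containing the exceptional divisors, and put $w_i=\ord_ES_i$. Since $(W,\sum S_i)$ is lc, and by the definition of $\sigma_E$, we have
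\begin{equation}\label{eq: retraction}
A_Y(E)\geq\sum w_iA_Y(S_i),\qquad\sigma_E(D)\geq\sum w_i\sigma_{S_i}(D).
\end{equation}

\begin{lem}\label{lem: sigma}
The following hold with constants $C$ independent of $E$.
\begin{enumerate}
\item $\sigma_E$ is a convex, positively homogeneous function on $N^1(Y/X)_\Rr$ that vanishes on nef classes, and $|\sigma_E(D)-\sigma_E(D')|\le C\|D-D'\|A_Y(E)$.
\item Let $D$ be a $\Qq$-divisor and let $\mathfrak b_k$ be the base ideal of $|kD|$. There is $C$ such that $k\sigma_E(D)\le\ord_E\mathfrak b_k\le k\sigma_E(D)+CA_Y(E)$ whenever $kD$ is Cartier.
\item For any $\Rr$-divisor $D$ and $\tau>0$, there is $0\le B\sim_\Rr D$ such that $\ord_EB\le\sigma_E(D)+\tau A_Y(E)$ for all $E$.
\end{enumerate}
\end{lem}

\begin{proof}
As $Y$ is klt, any fixed effective divisor $G$ on $Y$, or on a resolution of $Y$, satisfies $\ord_EG\le CA_Y(E)$.

(1) The function $\sigma_E$ is subadditive and homogeneous, and vanishes on ample divisors. If $D$ is nef and $H$ is ample, then $\sigma_E(D)\le\tau\sigma_E(-H)$ for all $\tau>0$. So $\sigma_E$ vanishes on nef divisors and depends only on the numerical class. The Lipschitz bound follows from subadditivity and $\sigma_E(\pm D_j)\le CA_Y(E)$, where the $D_j$ form a basis of $N^1(Y/X)_\Rr$.

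(2) Fix a resolution $\pi\colon W\to Y$ and let $\mathcal J_k:=\mathcal J(\|k\pi^*D\|)$. Subadditivity of multiplier ideals gives $\mathfrak b_{kl}\Oo_W\subset\mathcal J_k^l$, so $\ord_E\mathcal J_k\le k\sigma_E(D)$. By Nadel vanishing and Castelnuovo--Mumford regularity, there is a divisor $G_0$ such that $\Oo_W(k\pi^*D+G_0)\otimes\mathcal J_k$ is globally generated for all $k$ \cite[Section 11.2]{Laz04}. Choose $0\le G\sim-G_0$. Then $\mathcal J_k\cdot\Oo_W(-G)\subset\mathfrak b_k\Oo_W$, which gives (2).

(3) By (1) we may assume that $D$ is a $\Qq$-divisor. Let $B_k\in|kD|$ be general. On a log resolution of $\mathfrak b_k$, the moving part $M$ of $B_k$ and the exceptional divisors form an snc divisor, so $\ord_EM\le A_Y(E)$. By (2), $B=B_k/k$ works for large $k$.
\end{proof}

\subsection{Local volumes}

Let $(R,\mm)$ be the local ring of a normal variety at a point $x$ of codimension $d\geq2$. Let $W\to\Spec R$ be projective and birational, with $W$ normal. Intersection numbers on the closed fiber are taken over the residue field. For $\Qq$-Cartier $\Qq$-divisors $P$ and $F\geq0$, with $F$ supported on the closed fiber, put
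$$\Lambda(P,F):=\limsup_m\frac{d!}{m^d}\operatorname{length}\frac{H^0(W,m(P+F))}{H^0(W,mP)}.$$
Here and below, $m$ runs through the factorials. This is a variant of the local volumes of \cite{BdFF12,Ful13}.

\begin{lem}\label{lem: volume}
Assume that $P$ is semi-ample.
\begin{enumerate}
\item $\Lambda(P,F)\le d\,P^{d-1}\cdot F$.
\item Suppose that $H$ and $H-F$ are globally generated Cartier divisors, and that $H^1(W,mP)=0$ for large $m$. Then, for rational $0<c\le1$,
$$\Lambda(P,cF)\geq dc\,P^{d-1}\cdot F-d(d-1)c^2\,(P+H)^{d-2}\cdot(2H-F)\cdot F.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift a transcendence basis of $R/\mm$ to $R$, and let $\Bbbk\subset R$ be the field it generates. Then $x$ is a closed point of a $d$-dimensional projective $\Bbbk$-variety $\bar X$. Extend $W$ to a normal projective model of $\bar X$ on which generating sections of a multiple of $P$ define a morphism. Then $P$ extends to a nef divisor, and $F$ extends by zero. We compute over $\Bbbk$, which multiplies both sides of (1) by the same number.

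Let $P_l$ be the sum of $P$ and $l$ times the pullback of an ample divisor on $\bar X$, and put $\mu=P^{d-1}\cdot F=P_l^{d-1}\cdot F$. Since $h^1(mP_l)=o(m^d)$, we have $\Lambda(P,F)\le\vol(P_l+F)-P_l^d$. Fujita approximation and the Khovanskii--Teissier inequality \cite{Laz04}, applied to the geometric components, give
$$\vol(P_l+F)\le\frac{((P_l+F)\cdot P_l^{d-1})^d}{(P_l^d)^{d-1}}=P_l^d\Big(1+\frac\mu{P_l^d}\Big)^d.$$
Now let $l\to\infty$.

(2) Write $\chi_1=h^0-h^1$, measured by length. A short exact sequence $0\to\mathcal A\to\mathcal B\to\mathcal C\to0$ of sheaves supported on the closed fiber gives
$$\chi_1(\mathcal B)\geq\chi_1(\mathcal A)+\chi_1(\mathcal C),\qquad\chi_1(\mathcal A)\geq\chi_1(\mathcal B)-h^0(\mathcal C).$$
Since $H^1(W,mP)=0$, the length defining $\Lambda(P,cF)$ is $h^0(\Oo_{cmF}(mP+cmF))$. By the first inequality it is at least $\sum_{i=1}^{cm}\chi_1(\Oo_F(mP+iF))$. Put $Q=P+cH$. Then
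$$mP+iF=mQ-i(H-F)-(cm-i)H.$$
Let $F_1$ and $F_2$ be cut out on $F$ by general members of $|H-F|$ and $|H|$. Starting from $mQ$, subtract these $cm$ divisors one at a time. By the second inequality, each subtraction lowers $\chi_1$ by at most $h^0(F_1,mQ)+h^0(F_2,mQ)$. Here we use that subtracting a globally generated divisor does not increase $h^0$ on $F_1$ or $F_2$. Asymptotic Riemann--Roch for the nef divisor $Q$ now gives
$$\Lambda(P,cF)\geq dc\,Q^{d-1}\cdot F-d(d-1)c^2\,Q^{d-2}\cdot(2H-F)\cdot F,$$
and (2) follows.
\end{proof}

\section{Proof of the main theorems}

Theorem \ref{thm: mmp} rests on the following proposition.

\begin{prop}\label{prop: boundary}
Let $f\colon Y\to X$ be projective and birational, with $X$ normal affine and $Y$ $\Qq$-factorial klt. Let $\Gg$ be an lc foliation on $Y$ that has corank one, or has corank two and no totally dicritical divisor over $X$. Let $\Theta=H_0+uK_\Gg$, where $H_0$ is ample and $u\geq0$ is real. Then there are $\eta,\delta>0$ and an $\Rr$-divisor $B\geq0$ such that $K_Y+B\sim_\Rr\Theta/\eta$ and
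$$A_{Y,B}(E)+\sigma_E(\Theta)/\eta\geq\delta A_Y(E)$$
for every prime divisor $E$ over $Y$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We isolate the locus where the conclusion may fail. For $\eta>0$, put
$$\rho_\eta(E):=\frac{\sigma_E(\Theta-\eta K_Y)-\sigma_E(\Theta)}\eta.$$
By convexity this is non-decreasing in $\eta$. Call a closed set $\Sigma\subsetneq Y$, with ideal $I_\Sigma$, \emph{admissible} if there are $\eta,\delta,C>0$ such that
$$\rho_\eta(E)\le(1-\delta)A_Y(E)+C\ord_EI_\Sigma\quad\text{for all }E.$$
We claim:
\begin{enumerate}
\item[$(*)$] For any $\eta>0$ and $0<\delta<1$, some admissible set is a finite union of centers of divisors $E$ with $\rho_\eta(E)>(1-\delta)A_Y(E)$.
\end{enumerate}
To see this, apply Lemma \ref{lem: sigma}(3) to $\Theta/\eta-K_Y$ with $\tau=\delta/2$. Take a log resolution of the resulting divisor $B$, with snc divisor $\sum S_i$. By \eqref{eq: retraction},
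$$\rho_\eta(E)\le\sum w_i\big(\ord_{S_i}B-\sigma_{S_i}(\Theta)/\eta\big)\le\sum w_i\big(\rho_\eta(S_i)+\tfrac\delta2A_Y(S_i)\big).$$
Let $\Sigma$ be the union of the centers of those $S_i$ with $\rho_\eta(S_i)>(1-\delta)A_Y(S_i)$. For large $C$, the $i$-th bracket on the right is at most $(1-\delta/2)A_Y(S_i)+C\ord_{S_i}I_\Sigma$. Since $\sum w_i\ord_{S_i}I_\Sigma\le\ord_EI_\Sigma$, the set $\Sigma$ is admissible by \eqref{eq: retraction}. This proves $(*)$.

The intersection of two admissible sets is admissible, so there is a smallest admissible set $\Sigma$. If $\Sigma=\emptyset$, the proposition follows from Lemma \ref{lem: sigma}(3). Assume that $\Sigma\neq\emptyset$. Put $I=I_\Sigma$ and let $x$ be a generic point of $f(\Sigma)$. By $(*)$ we have $\Sigma\subset\Exc(f)$, so $x$ has codimension $d\geq2$. Also by $(*)$, every prime divisor $Q\subset\Sigma$ satisfies $\sigma_Q(\Theta-\eta K_Y)>0$ for all $\eta>0$.

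\medskip

\noindent\textbf{Step 2.} We reduce to an inequality for a nearby $\Qq$-divisor. Choose $a>0$ with $H_0-aK_Y$ ample, and put $\lambda=a+u$ and $t=u/\lambda<1$. Then $\Theta-\lambda(K_Y-tL_Y)$ is ample. By admissibility, Lemma \ref{lem: sigma}(1) and convexity, there are $\delta>0$, an integer $C_1>0$ and a neighborhood $U$ of $(\Theta,K_Y)$ in $N^1(Y/X)_\Rr^2$ with the following property. If $(D,K')\in U$, then $D-\lambda(K'-tL_Y)$ is ample, and
\begin{equation}\label{eq: slack}
\sigma_E(D)-\sigma_E(D+sK')\le s\big((1-2\delta)A_Y(E)+C_1\ord_EI\big)\quad\text{for all }s>0\text{ and all }E.
\end{equation}
Fix a small ample $\Qq$-divisor $H_1$, put $K'=K_Y+H_1$, and fix $\eta>0$ with $(\Theta-\eta K',K')\in U$. We will show that
\begin{equation}\label{eq: goal}
\sigma_E(\Theta-\eta K')-\sigma_E(\Theta)\le\eta A_Y(E)
\end{equation}
for every $E$ whose center on $X$ contains $x$.

This gives a contradiction. Indeed, choose $0<\tau<1$ with $(1-\tau)H_1-\tau K_Y$ ample. From
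$$\Theta-\eta K_Y=(1-\tau)(\Theta-\eta K')+\tau\Theta+\eta\big((1-\tau)H_1-\tau K_Y\big)$$
and \eqref{eq: goal} we get $\rho_\eta(E)\le(1-\tau)A_Y(E)$ for all such $E$. Then $(*)$ shows that $x\notin f(\Sigma)$.

Let $\mathcal P(D)$ be the set of prime divisors $Q$ on $Y$ with $\sigma_Q(D)>0$. It consists of $f$-exceptional divisors, so it is locally constant on a dense open subset of $N^1(Y/X)_\Rr$. Take a $\Qq$-divisor $D$ in this open set and close to $\Theta-\eta K'$, and put $\mathcal P=\mathcal P(D)$. By Step 1, $\mathcal P$ contains every prime divisor in $\Sigma$.

Moreover, $\mathcal P$ is the divisorial part of the stable base locus of $D$. Indeed, let $Q\notin\mathcal P$ and let $H'$ be a small ample $\Qq$-divisor. Then $\sigma_Q(D-H')=0$, so $D-H'\sim_\Qq D'+cQ$, where $D'\geq0$ does not contain $Q$ and $c\geq0$ is so small that $H'+cQ$ is ample.

Put $D_s=D+sK'$. Choose a rational number $0<s_1\le\eta$ such that $D^-:=D-s_1K'$ has all the properties of $D$ listed above, with the same $\mathcal P$, and such that $\sigma_Q(D),\sigma_Q(D^-)\geq2s_1$ for all $Q\in\mathcal P$. It suffices to prove
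\begin{equation}\label{eq: goal2}
\sigma_E(D)-\sigma_E(D_{s_1})\le s_1A_Y(E)
\end{equation}
whenever the center of $E$ on $X$ contains $x$. For then convexity allows us to replace $s_1$ by $\eta$, and letting $D$ tend to $\Theta-\eta K'$ gives \eqref{eq: goal}.

\medskip

\noindent\textbf{Step 3.} We construct a family of ordinary minimal models. Let $k$ be large and divisible. From now on, $C$ denotes positive constants independent of $k$, $s$ and $E$. Let $\mathfrak b_k$ be the base ideal of $|kD|$ and put $\phi(E)=\frac1k\ord_E\mathfrak b_k$. By Lemma \ref{lem: sigma}(2) and \eqref{eq: slack}, there is an integer $C_0$, independent of $k$, such that
\begin{equation}\label{eq: obstacle}
\phi(E)-sA_Y(E)\le\sigma_E(D_s)+s\big(C_1\ord_EI-\delta A_Y(E)\big)\quad\text{for }s\geq s_0:=C_0/k.
\end{equation}

Let $\pi\colon W\to Y$ be a log resolution of $\mathfrak b_k$. Let $S=\sum S_i$ be the sum of the $\pi$-exceptional divisors and the strict transforms of the members of $\mathcal P$. Put
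$$M=\pi^*D-\sum\phi(S_i)S_i,\qquad\Kk=K_W+S+\pi^*H_1.$$
Then $M$ is semi-ample and
\begin{equation}\label{eq: flow}
M+s\Kk=\pi^*D_s-\sum\big(\phi(S_i)-sA_Y(S_i)\big)S_i.
\end{equation}
As $Y$ is $\Qq$-factorial, $\pi^*H_1-\sum e_iS_i$ is ample for suitable small rational $e_i>0$. So $\Kk+M/s$ is equivalent to the log canonical divisor of a klt pair whose boundary contains a fixed ample divisor.

By existence and finiteness of models \cite[Theorem 1.2, Corollary 1.1.5]{BCHM10}, we can divide $[s_0,2s_1]$ into finitely many closed intervals with the following property. For each of them there is a birational contraction $W\dashrightarrow W_s$, onto a $\Qq$-factorial klt variety depending only on the interval, that is a weak lc model of $M+s\Kk$ over $X$ for all $s$ in the interval. The pushforward $P_s$ of $M+s\Kk$ is semi-ample. At a common endpoint of two intervals, the two divisors $P_s$ agree on a common resolution.

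Put $\psi_s(E)=\ord_ED_s-\ord_EP_s$. Since the contraction is $(M+s\Kk)$-non-positive, \eqref{eq: flow} and \eqref{eq: retraction} give
\begin{equation}\label{eq: psi}
\psi_s(E)\geq\phi(E)-sA_Y(E),\quad\text{with equality if }E=S_i\text{ is a divisor on }W_s.
\end{equation}
For rational $s$, the module $H^0(W_s,mP_s)$ consists of the sections of $mD_s$ that vanish to order at least $m(\phi(S_i)-sA_Y(S_i))$ along every $S_i$. Here we use that $\phi(Q)\geq2s_1\geq s$ for $Q\in\mathcal P$. The least order along $E$ of such a section is $m\psi_s(E)$. In particular $\psi_s(E)\geq\sigma_E(D_s)$. Comparing \eqref{eq: obstacle} and \eqref{eq: psi}, we obtain
\begin{equation}\label{eq: survive}
\delta A_Y(S_i)\le C_1\ord_{S_i}I\quad\text{whenever }S_i\text{ is a divisor on }W_s.
\end{equation}

Now base change everything to $(R,\mm)=\Oo_{X,x}$. Then $\mm\Oo_Y\subset I$. By \eqref{eq: survive}, all the $S_i$ that survive on $W_s$ lie in the closed fiber. By \eqref{eq: obstacle} we have $\mm^{mC_1s}H^0(Y,mD_s)\subset H^0(W_s,mP_s)$. Hence, for rational $s$,
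\begin{equation}\label{eq: sandwich}
\sigma_E(D_s)\le\psi_s(E)\le\sigma_E(D_s)+C_1s\ord_E\mm.
\end{equation}

\medskip

\noindent\textbf{Step 4.} We prove the differential inequality. Put
$$g_i=\phi(S_i)+\lambda\big(A_Y(S_i)-tN_Y(S_i)\big),\qquad G=\sum g_iS_i,$$
and, summing over the $S_i$ that survive on $W_s$,
$$V(s)=\sum g_i\,P_s^{d-1}\cdot S_i,\qquad\mu(s)=\sum\ord_{S_i}(I)\,P_s^{d-1}\cdot S_i.$$
These sums can be computed on a common resolution, where contracted divisors contribute zero. So $V$ is continuous and piecewise polynomial.

As $\Gg$ is lc, Lemma \ref{lem: N} gives $0\le N_Y\le A_Y$. Thus $\lambda(1-t)A_Y(S_i)\le g_i\le CA_Y(S_i)$. We also have $\ord_EI\le CA_Y(E)$. Together with \eqref{eq: survive}, this yields
\begin{equation}\label{eq: compare}
C^{-1}\mu(s)\le V(s)\le C\mu(s).
\end{equation}

Let $H_2$ be the ample $\Rr$-divisor $D-\lambda(K'-tL_Y)$. We have $\Kk=\pi^*K'+\sum A_Y(S_i)S_i$ and $L_{W,S}=\pi^*L_Y+\sum N_Y(S_i)S_i$. Hence $\lambda(\Kk-tL_{W,S})=M-\pi^*H_2+G$, that is,
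\begin{equation}\label{eq: identity}
(\lambda+s)\Kk=\lambda t\,L_{W,S}+(M+s\Kk)-\pi^*H_2+G.
\end{equation}
Push this forward to $W_s$, keeping the same names, and intersect with $G\cdot P_s^{d-2}$. We estimate the four terms on the right.

The second term gives $V(s)$. The third is non-positive, since $\pi^*H_2$ has an effective representative containing no $S_i$. The fourth is non-positive by the Hodge index theorem, since $G$ lies in the closed fiber.

For the first term, let $s$ be rational and take a general $\Gamma\sim_\Qq\pi^*H_1+M/s$. Then $(W,S+\Gamma)$ is lc, hence so is its pushforward to $W_s$, whose log canonical divisor is equivalent to $P_s/s$. Our hypothesis on $\Gg$ ensures that $p\le1$ in Lemma \ref{lem: slope}. Therefore
$$L_{W_s,S}\cdot P_s^{d-2}\cdot S_i\le\frac1{(d-1)s}\,P_s^{d-1}\cdot S_i.$$
By continuity this holds for all $s$. In the interior of each interval, \eqref{eq: identity} now gives
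$$V'(s)=(d-1)\,\Kk\cdot P_s^{d-2}\cdot G\le\Big(\frac ts+\frac{d-1}\lambda\Big)V(s).$$
So $s^{-t}e^{-(d-1)s/\lambda}V(s)$ is non-increasing. By \eqref{eq: compare},
\begin{equation}\label{eq: growth}
\mu(s_1)\le Ck^t\mu(s_0).
\end{equation}

\medskip

\noindent\textbf{Step 5.} We show that $\mu(s_0)\le C/k$. For rational $s$, put
$$\Lambda(s)=\limsup_m\frac{d!}{m^d}\operatorname{length}\frac{H^0(Y,mD_s)}{H^0(W_s,mP_s)}.$$
By \eqref{eq: obstacle} and \eqref{eq: flow}, every section of $mD_s$ is a section of $m(P_s+C_1s\sum\ord_{S_i}(I)S_i)$ on $W_s$. So Lemma \ref{lem: volume}(1) gives
\begin{equation}\label{eq: upper}
\Lambda(s)\le dC_1s\,\mu(s).
\end{equation}

To bound $\Lambda(s_0)$ from below, we first need uniform bounds on some intersection numbers. Apply Step 3 to $D^-$, with one fixed large value of $k$. This gives divisors $P^-_{s_1+s}$ for $0\le s\le s_1$, living on finitely many fixed models. Fix a resolution $Y_1$ dominating $Y$ and these models, such that $I\Oo_{Y_1}=\Oo(-F)$ and $\mm\Oo_{Y_1}=\Oo(-Z)$ are invertible. Then $0\le F\le Z$, and $-Z$ is nef. Fix a very ample divisor $H$ on $Y_1$ such that $H-F$ is globally generated and $H+F$, $H+Z$ and all the $H-P^-_{s_1+s}$ are nef.

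Let $W'$ be a resolution dominating $Y_1$ and $W_{s_0}$. Let $P$ and $P^-$ be the pullbacks of $P_{s_0}$ and $P^-_{s_1+s_0}$ to $W'$. Both satisfy \eqref{eq: sandwich} for the same divisor $D_{s_0}$, so $-CZ\le P^--P\le CZ$. Put $e_j=P^j\cdot H^{d-1-j}\cdot Z$. For $1\le j\le d-1$ and $\gamma=P^{j-1}\cdot H^{d-1-j}$, we get
$$e_j=P^-\cdot\gamma\cdot Z+(-Z)\cdot\gamma\cdot(P^--P)\le e_{j-1}+C\,(-Z)\cdot\gamma\cdot Z\le(1+C)e_{j-1}.$$
As $e_0$ is fixed, it follows that
\begin{equation}\label{eq: CLN}
(P+H)^{d-2}\cdot(2H-F)\cdot F\le3(P+H)^{d-2}\cdot H\cdot Z\le C.
\end{equation}

Put $c=2C_1s_0$. For large $k$ we have $c\le1$ and $c+s_0\le2s_1$. A prime divisor $Q$ of $Y$ that appears in $F$ has coefficient one there and belongs to $\mathcal P$, so $\psi_{s_0}(Q)\geq c$ by \eqref{eq: psi}. Hence
$$H^0(W',m(P+cF))\subset H^0(Y,mD_{s_0}),\qquad P^{d-1}\cdot F=\mu(s_0).$$
Also $H^1(W',mP)=0$ for large $m$, by Kawamata--Viehweg vanishing on $W_{s_0}$ and the rationality of klt singularities. Lemma \ref{lem: volume}(2), \eqref{eq: CLN} and \eqref{eq: upper} therefore give
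$$2dC_1s_0\,\mu(s_0)-Cs_0^2\le\Lambda(s_0)\le dC_1s_0\,\mu(s_0).$$
Thus $\mu(s_0)\le Cs_0\le C/k$.

\medskip

\noindent\textbf{Step 6.} We conclude. By \eqref{eq: growth}, \eqref{eq: upper} and Step 5,
\begin{equation}\label{eq: decay}
\Lambda(s_1)\le Ck^{t-1}.
\end{equation}
Suppose that \eqref{eq: goal2} fails for $E$, and put $2c_0=\sigma_E(D)-s_1A_Y(E)-\sigma_E(D_{s_1})>0$. By \eqref{eq: slack} we have $\ord_EI>0$, so $E$ is centered at $x$. Fix a section $\xi$ of some multiple $m_0D_{s_1}$ whose order along $E$ is at most $m_0(\sigma_E(D_{s_1})+c_0)$. By \eqref{eq: psi}, every element of $H^0(W_{s_1},mP_{s_1})$ has order at least $m(\sigma_E(D_{s_1})+2c_0)$ along $E$. So the kernel of
$$R\to H^0(Y,mD_{s_1})/H^0(W_{s_1},mP_{s_1}),\qquad h\mapsto h\,\xi^{m/m_0},$$
is contained in $\{h\mid\ord_Eh\geq mc_0\}$.

By Izumi's theorem \cite{Ree89}, $\ord_E$ is bounded by a multiple of the $\mm$-adic order. So this ideal has colength at least $c_1m^d$, where $c_1>0$ does not depend on $k$. Since $t<1$, this contradicts \eqref{eq: decay} for large $k$. Hence \eqref{eq: goal2} holds, which finishes the proof.
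\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mmp}]
Fix an ample divisor $H$ and put $\Theta_u=H+uK_\Gg$. We construct $\Qq$-factorial models $Y_0=Y,Y_1,\dots$ and numbers
$$0<u_0<u_1<\cdots,\qquad u_i=\sup\{u\mid\Theta_{u,Y_i}\text{ is nef over }X\},$$
such that $Y_i\dashrightarrow Y_{i+1}$ is a finite sequence of $\Theta_{u_i}$-trivial steps of a $K_\Gg$-MMP. A subscript $Y_i$ denotes pushforward.

Suppose that $Y_i$ has been constructed and $u_i<\infty$. Then $Y\dashrightarrow Y_i$ is non-positive for both $K_\Gg$ and $\Theta_{u_i}$, and $\Theta_{u_i,Y_i}$ is nef. Hence
$$\ord_E\Theta_u-\ord_E\Theta_{u,Y_i}\geq\sigma_E(\Theta_{u_i})\quad\text{for }u\geq u_i.$$
Let $\eta,\delta,B$ be given by Proposition \ref{prop: boundary} for $\Theta_u$, where $u\geq u_i$. By Lemma \ref{lem: sigma}(1),
\begin{equation}\label{eq: klt}
A_{Y_i,B_{Y_i}}(E)\geq A_{Y,B}(E)+\frac{\sigma_E(\Theta_{u_i})}\eta\geq\Big(\delta-\frac{C(u-u_i)}\eta\Big)A_Y(E).
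\end{equation}

Take $u=u_i$. Then $(Y_i,B_{Y_i})$ is klt, and its log canonical divisor is equivalent to the nef divisor $\Theta_{u_i,Y_i}/\eta$. By the base point free theorem \cite[Theorem 3.9.1]{BCHM10}, this divisor is the pullback of an ample divisor under a birational contraction $Y_i\to Z$ over $X$. Moreover $Y_i$ is of Fano type over $Z$. Run a $K_\Gg$-MMP over $Z$ and let $Y_{i+1}$ be its output. The canonical divisor of the foliation on $Y_{i+1}$ is semi-ample over $Z$, so $u_{i+1}>u_i$.

Suppose that the sequence is infinite and $u_i\to u_\infty<\infty$. Apply \eqref{eq: klt} with $u=u_\infty$. For some large $i$, both $\Theta_{u_i,Y_i}$ and $\Theta_{u_\infty,Y_i}$ are then equivalent to positive multiples of klt log canonical divisors. So every $Y_j$ with $j>i$ is a weak lc model of a pair in one fixed segment of klt pairs on $Y_i$, with big boundaries. There are only finitely many such marked models \cite[Theorem E]{BCHM10}. This is impossible, since $Y_j$ determines $u_j$.

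Thus $u_i$ becomes arbitrarily large or infinite. As $\Ff$ is canonical, $K_\Gg=f^*K_\Ff+F$ with $F\geq0$ exceptional. For a component $Q$ of $F$, we have $\sigma_Q(\Theta_u)\geq u\ord_QF-\sigma_Q(-H)$, which is positive for large $u$. So $F$ is contracted on $Y_i$ once $u_i$ is large, and then $u_i=\infty$. The MMP therefore terminates.
\end{proof}

For Theorem \ref{thm: mmp implies vanishing} we need three lemmas, all valid in any corank.

\begin{lem}\label{lem: fano type}
Let $g\colon Y\to Z$ be projective and birational, with $Y$ $\Qq$-factorial and of Fano type over $Z$. If $\Gg$ is a canonical foliation on $Y$, then $R^ig_*\Oo_Y(K_\Gg)=0$ for $i>0$.
\end{lem}

\begin{proof}
We may assume that $Z$ is affine. Let $Y'$ be the output of a $(-L_Y)$-MMP over $Z$. On a common log resolution $\pi\colon W\to Y$, $\pi'\colon W\to Y'$, write
$$\pi^*(-L_Y)=\pi'^*(-L_{Y'})+F,\qquad F\geq0.$$
Then $\ord_EF=N_Y(E)-N_{Y'}(E)$. Since $\Gg$ is canonical and $Y'$ is klt, Lemma \ref{lem: N} gives
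$$A_Y(E)-\ord_EF=a(E,\Gg)+\epsilon(E)+N_{Y'}(E)>0$$
for every $E$. Let $M$ be a general effective $\Qq$-divisor with small coefficients equivalent to the semi-ample divisor $\pi'^*(-L_{Y'})$, and put $\Delta=\pi_*(M+F)$. Then $(Y,\Delta)$ is klt and $K_\Gg\sim_\Qq K_Y+\Delta$. As $g$ is birational, Kawamata--Viehweg vanishing applies.
\end{proof}

\begin{lem}\label{lem: ambient}
Let $Y$ be $\Qq$-factorial and $0\le t<1$. If $A_Y(E)-tN_Y(E)>0$ for all $E$, then $Y$ is klt.
\end{lem}

\begin{proof}
Take a $\Qq$-factorial dlt modification of the lc model of $Y$, which exists by \cite{OX12}. This is a projective birational morphism $W\to Y$, with reduced exceptional divisor $S=\sum S_i$, such that $(W,S)$ is dlt and $P=K_W+S$ is nef over $Y$. It suffices to show that $S=0$.

Suppose not. Choose a $\Qq$-divisor $H=-\sum h_iS_i$ that is ample over $Y$, with all $h_i>0$. We have $P-tL_{W,S}\equiv_Y\sum g_iS_i$, where $g_i=A_Y(S_i)-tN_Y(S_i)>0$. Say $c=\max g_i/h_i$ is attained at $S_1$. Let $T$ be a component of a general fiber of $S_1^\nu\to Y$. Put $\gamma=(P+\tau H)^{\dim T-1}\cdot T$ for a rational number $0<\tau<c$.

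The divisor $\sum(ch_i-g_i)S_i$ is effective and does not contain $S_1$. Hence $(P-tL_{W,S})\cdot\gamma\le-cH\cdot\gamma$. On the other hand, Lemma \ref{lem: slope}, with a general $\Gamma\sim_{\Qq,Y}\tau H$, gives $L_{W,S}\cdot\gamma\le(P+\tau H)\cdot\gamma$. So $(P-tL_{W,S})\cdot\gamma\geq-\tau H\cdot\gamma$. Since $H\cdot\gamma>0$, these inequalities are incompatible.
\end{proof}

\begin{lem}\label{lem: crepant}
Let $h\colon Y\to X$ be a projective birational morphism of potentially klt varieties. Let $D$ be a $\Qq$-Cartier Weil divisor on $X$ such that $h^*D$ has integer coefficients. Then $Rh_*\Oo_Y(h^*D)=\Oo_X(D)$.
\end{lem}

\begin{proof}
Locally on $X$, choose $r>0$ with $rD\sim0$. The cyclic covers $\tilde X\to X$ and $\tilde Y\to Y$ defined by $\bigoplus_{j=0}^{r-1}\Oo_X(jD)$ and $\bigoplus_{j=0}^{r-1}\Oo_Y(jh^*D)$ are normal and quasi-\'etale. So they are potentially klt and have rational singularities. The induced birational morphism $\tilde h$ thus satisfies $R\tilde h_*\Oo_{\tilde Y}=\Oo_{\tilde X}$. Now take eigensheaves.
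\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mmp implies vanishing}]
Let $Y\xrightarrow{g}Z\xleftarrow{g'}Y'$ be the first step, with extremal ray $R$ and induced foliation $\Gg'$ on $Y'$. By the negativity lemma, $\Gg'$ is canonical and $g_*\Oo_Y(K_\Gg)=g'_*\Oo_{Y'}(K_{\Gg'})$.

We claim that $Y$ is of Fano type over $Z$. This is clear if $K_Y\cdot R\le0$, so assume that $K_Y\cdot R>0$. Choose $t<1$ so close to $1$ that $K_Y-tL_Y=(1-t)K_Y+tK_\Gg$ is negative on $R$. The negativity lemma and Lemma \ref{lem: N}(1) give
$$A_{Y'}(E)-tN_{Y'}(E)\geq A_Y(E)-tN_Y(E)\geq(1-t)A_Y(E)>0.$$
By Lemma \ref{lem: ambient}, $Y'$ is klt. If $g$ is divisorial, then $g^*K_Z=K_Y+\Delta$ with $\Delta\geq0$, and $(Y,\Delta)$ is klt. If the step is a flip, then $-K_{Y'}$ is ample over $Z$. So $Y'$ is of Fano type over $Z$, and so is its small modification $Y$. This proves the claim.

It follows that $Y'$ is also of Fano type over $Z$, and in particular klt. By Lemma \ref{lem: fano type},
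$$Rg_*\Oo_Y(K_\Gg)\cong Rg'_*\Oo_{Y'}(K_{\Gg'}).$$
By induction on the number of steps, we may therefore assume that $K_\Gg$ is nef over $X$. As $K_\Gg-f^*K_\Ff$ is effective and exceptional, it is then zero by the negativity lemma. We conclude by Lemma \ref{lem: crepant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $\Ff$ is canonical, $f_*\Oo_Y(K_\Gg)=\Oo_X(K_\Ff)$. So the last assertion follows from the vanishing. To prove the vanishing, we may assume that $X$ is affine. A small $\Qq$-factorialization of $Y$ is klt, and the foliation on it is canonical. By Lemma \ref{lem: crepant} we may replace $Y$ with it. Theorems \ref{thm: mmp} and \ref{thm: mmp implies vanishing} now apply.
\end{proof}

\section{Further discussions}

\subsection{The ambient singularities}

In corank two, the hypothesis on the ambient varieties cannot simply be dropped.

\begin{ex}\label{ex: product}
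Let $C$ be an elliptic curve, and let $h\colon\tilde S\to S$ be a resolution of a normal surface with a non-rational singularity. Consider $f\colon C\times\tilde S\to C\times S$, with the foliations whose leaves are the copies of $C$. They are generated by the translation field $\partial$, so their canonical divisors are trivial.

The form $dz$ on $C$ is regular on every resolution, and $dz(\partial)=1$. So $\partial$ vanishes along no divisor, and both foliations are canonical. A non-invariant divisor dominates $S$, and its fibers over $C\times S$ map to points of $S$. So no divisor is totally dicritical. Nevertheless $R^1f_*\Oo(K_\Gg)\cong\Oo_C\boxtimes R^1h_*\Oo_{\tilde S}\neq0$.
\end{ex}

\subsection{Final remarks}

\begin{rem}\label{rem: limit}
Hypotheses (a) and (b) are used only in Step 4 of the proof of Proposition \ref{prop: boundary}, to ensure that $p\le1$ in Lemma \ref{lem: slope}. If we only know that $p\le p_0$, the argument gives $\Lambda(s_1)\le Ck^{p_0t-1}$ in place of \eqref{eq: decay}. This suffices when $t<1/p_0$, whereas the $K_\Gg$-MMP requires $t$ close to $1$. By Theorem \ref{thm: mmp implies vanishing}, a proof of Proposition \ref{prop: boundary} in every corank would remove (a) and (b) from Theorem \ref{thm: main}.
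\end{rem}

\begin{rem}
We expect that a canonical foliation on a potentially klt variety never has a totally dicritical divisor, which would make the extra condition in (b) redundant. We do not prove this here.
\end{rem}

\end{document}
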